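\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarkth}[definition]{Remark}
\newtheorem{exampleth}[definition]{Example}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\newenvironment{example}{\begin{exampleth}\upshape}{\end{exampleth}}

\renewcommand{\emph}[1]{{\bfseries\itshape{#1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\act}{\mathcal{S}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title[Mather's theorem in vakonomic mechanics]
{Abnormal solutions and Mather's theorem in vakonomic mechanics}
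\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether the motions of a constrained Lagrangian system that
minimize the action for all time must solve the vakonomic equations. With
two or more constraints they need not. Every distribution of rank and
corank at least two on a closed manifold is homotopic to a
bracket-generating one for which, on a $C^1$-open set of mechanical
Lagrangians, the unique Mather measure is carried by a strictly abnormal
closed curve. Mather's invariance theorem therefore fails in vakonomic
mechanics. The threshold is sharp: with a single constraint, linear or not,
every uniformly recurrent global minimizer is a normal solution, for any
Lagrangian. For periodic minimizers, the only possible obstruction is a
Jordan block of the abnormal monodromy on the unit circle. The positive
results are proved on Lie algebroids.
\end{abstract}

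\maketitle

\tableofcontents

\section{Introduction}

In vakonomic mechanics, the motions of a constrained system are the
critical points of the action among the curves that satisfy the constraints
\cite{AKN}. The method of Lagrange multipliers turns this principle into a
system of differential equations. Iglesias, Marrero, Mart\'{\i}n de Diego
and Sosa \cite{IMMS} obtained these equations on an arbitrary Lie
algebroid, so that they apply at once to tangent bundles, Lie algebras and
systems reduced by symmetry. Their derivation concerns the \emph{normal
solutions}, and they left the analysis of the \emph{abnormal solutions} for
later work.

On a bounded interval of time, abnormal solutions cannot be ignored.
Montgomery \cite{Mo} found a subriemannian minimizer that is not normal,
and Liu and Sussmann \cite{LS} showed that short arcs of this kind are
common in rank two. It is now known that abnormal minimizers need not be
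smooth \cite{Ch} and that abnormal curves from one point can fill a
manifold \cite{LRT}.

The variational principle is most useful in dynamics, however, through the
motions that minimize for all time. Without constraints, the basic result
is \emph{Mather's invariance theorem}: the measures that minimize the mean
action exist and are invariant under the Euler--Lagrange flow. This is due
to Mather \cite{Mat} and, in the form in which invariance is a conclusion,
to Ma\~n\'e \cite{Man} (see also \cite{FS}). Minimizing measures and weak
KAM solutions have been constructed for constrained systems by Gomes
\cite{Go}, Agrachev and Lee \cite{AL}, S\'anchez Morgado \cite{SM}, and
Cannarsa and Mendico \cite{CM1,CM2}. Abnormal curves stand between these
objects and the equations of motion. They are excluded by hypothesis in
\cite{CM1}, and normality is also a usual assumption in turnpike theory
\cite{TZ}. Bonnard and Mendico \cite{BM} recently studied minimizing
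measures on abnormal arcs, but only in competition with other singular
arcs. To our knowledge, it was not known whether a true minimizing measure
must be made of solutions of the vakonomic equations.

There is a good reason to expect that it must. Along a curve that is not
normal, a variation of size $\delta$ lowers the action to first order and
misses the endpoint only to second order. On a short arc, repairing that
error costs more than the gain. On a long arc one may hope to collect many
gains and pay for only one repair. We show that this works for one
constraint and fails for two.

\begin{itemize}
\item Mather's theorem fails for an open set of Lagrangians, in every
homotopy class of distributions of rank and corank at least two on a closed
manifold (Theorem \ref{main}). If the first Betti number is positive, there
is even an open set of subriemannian metrics for which no Mather measure of
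any nonzero cohomology class is normal.

\item Every uniformly recurrent global minimizer of corank at most one is
normal (Theorem \ref{corankone}). The constraints may be nonlinear and the
Lagrangian may be singular. Hence every Tonelli Lagrangian has a normal
Mather measure if there is a single bracket-generating constraint, of any
step, or if the distribution is generic (Corollary \ref{cor}).

\item A periodic global minimizer of any corank is a periodic solution of
the vakonomic equations, unless the monodromy of its abnormal covectors has
a nontrivial Jordan block on the unit circle (Theorem \ref{periodic}). Our
counterexamples have exactly one such block, of size two.
\end{itemize}

The counterexamples combine the quadratic constraint behind the examples of
\cite{Mo,LS} with the planar cusp $\dot z=s^2$, $\dot s=z$. They are made
global by means of short tubes in a large metric, an idea of Hedlund
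\cite{He} (see also \cite{Ba}). The main new ingredient is an explicit
calibration that is Lipschitz along the constraints but only H\"older
continuous across them.

Section \ref{sec:prelim} fixes the setting and recalls the weak KAM theory
that we need. Section \ref{sec:positive} contains the two positive results.
In Section \ref{sec:negative} we construct the strictly abnormal Mather
measures and give analytic examples on tori. The last section lists what
remains open.

\section{Vakonomic systems on Lie algebroids}\label{sec:prelim}

Throughout the paper, $Q$ is a closed connected manifold of dimension $n$,
with an auxiliary Riemannian metric, and all data are smooth. The letters
$C$ and $c$ denote positive constants.

\subsection{Normal and abnormal solutions}

Let $\tau:E\to Q$ be a Lie algebroid with anchor $\rho$. As in \cite{IMMS},
a \emph{vakonomic system} consists of an embedded submanifold $M\subset E$,
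such that $\tau_{|M}$ is a surjective submersion, and a function
$L:M\to\R$. An \emph{admissible curve} is a measurable curve $a:I\to M$
that maps compact intervals into compact sets and whose base curve
$q=\tau\circ a$ is locally Lipschitz with $\dot q=\rho(a)$. Its
\emph{action} is $\act(a)=\int_IL(a)\,dt$.

Take local coordinates $(q^i,y^A)=(q^i,y^a,y^\alpha)$ on $E$ in which $M$
is given by $y^\alpha=\Psi^\alpha(q^i,y^a)$. For $\lambda\in\{0,1\}$ put
$H_\lambda=p_i(\rho^i_ay^a+\rho^i_\alpha\Psi^\alpha)-\lambda L$. Consider a
locally Lipschitz curve $p(t)\in T^*_{q(t)}Q$ that satisfies, almost
everywhere,
\begin{equation}\label{pmp}
\dot p_i=-\pd{H_\lambda}{q^i},\qquad \pd{H_\lambda}{y^a}=0 .
\end{equation}
We call $p$ a \emph{normal covector} of $a$ if $\lambda=1$, and an
\emph{abnormal covector} if $\lambda=0$. The curve $a$ is \emph{normal} if
it has a normal covector. Its \emph{corank} is the dimension of the vector
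space of its abnormal covectors. It is \emph{abnormal} if the corank is
positive, and \emph{strictly abnormal} if in addition it is not normal.

If $p$ is a normal covector, set $P_A=\rho^i_Ap_i$. The structure equation
$\rho_A^j\partial_j\rho_B^i-\rho_B^j\partial_j\rho_A^i
=\rho^i_C\mathcal C^C_{AB}$ turns (\ref{pmp}) into
\[
P_a=\pd{L}{y^a}-P_\alpha\pd{\Psi^\alpha}{y^a},\qquad
\dot P_A=\Big(\pd{L}{q^i}-P_\alpha\pd{\Psi^\alpha}{q^i}\Big)\rho^i_A
-\mathcal C^C_{AB}y^BP_C .
\]
These are the \emph{vakonomic equations} of \cite[Section 5.1]{IMMS}. For
$E=TQ$ they are the same as (\ref{pmp}) with $\lambda=1$.

\begin{remark}\label{oneconstraint}
An abnormal covector annihilates the image under $\rho$ of the tangent
space to the fibre of $M$, and it is determined by its value at one time.
If this image has codimension at most one everywhere, every admissible
curve has corank at most one. This is the case of a \emph{single
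constraint}, for example a hypersurface $M\subset TQ$.
\end{remark}

\subsection{The first variation}

Embed $E$ in a trivial bundle $Q\times\R^m$, and fix a compact set
$K\subset M$. Near $K$, the fibrewise nearest point projection $\pi$ onto
$M$ is smooth. Thus we may view the vakonomic system as the control system
$\dot q=f(q,u)$ with cost $L\circ\pi$, where $f=\rho\circ\pi$ and
$u\in\R^m$. An admissible curve in $K$ is its own control. Equations
(\ref{pmp}) keep their form, with $u$ in place of $y^a$ and
$H_\lambda=\langle p,f\rangle-\lambda L\circ\pi$.

Let $a:[0,T]\to K$ be admissible. For small $\xi\in T_{q(0)}Q$ and
$v\in L^\infty([0,T],\R^m)$, consider the trajectory that starts at
$\exp\xi$ and has control $a+v$. We write its endpoint as $\exp F(\xi,v)$,
with $F(\xi,v)\in T_{q(T)}Q$, and its action as $\act(a)+J(\xi,v)$. The
maps $F$ and $J$ are of class $C^2$, with bounds that depend only on $K$
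and $T$. At the origin we write
\[
dF(\xi,v)=A\xi+Bv,\qquad dJ(0,v)=jv .
\]
The integral operators $B$ and $j$ depend continuously, in operator norm,
on $a$ with its $L^1$ topology.

\begin{lemma}\label{variation}
\begin{enumerate}
\item[(i)] The map $\eta\mapsto\eta(T)$ identifies the abnormal covectors
with the annihilator of $\im B$, and they satisfy $\eta(T)\circ A=\eta(0)$.
\item[(ii)] The curve $a$ is normal if and only if $j$ vanishes on $\ker B$.
\item[(iii)] Suppose that $q(T)=q(0)$. There is a normal covector with
$p(T)=p(0)$ if and only if $dJ(\xi,v)=0$ whenever $A\xi+Bv=\xi$.
\item[(iv)] If $a$ minimizes the action among nearby curves with the same
endpoints and is not normal, then it is abnormal.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ solve the first equation in (\ref{pmp}). Pairing it with a solution
of the linearized control system and integrating, we obtain
\[
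\langle p(T),A\xi+Bv\rangle-\langle p(0),\xi\rangle-\lambda\,dJ(\xi,v)
=\int_0^T\pd{H_\lambda}{u}\,v\,dt .
\]
Since $p(T)$ is arbitrary, this gives (i), (ii) and (iii). If $a$ is
neither normal nor abnormal, then $(B,j)$ is onto $T_{q(T)}Q\times\R$, and
the implicit function theorem lowers the action with fixed endpoints. This
gives (iv).
\end{proof}

\subsection{Global minimizers and Mather measures}

\begin{definition}\label{def:global}
An admissible curve $a:\R\to M$ with values in a compact set is a
\emph{global minimizer} if there are $\varepsilon_0>0$ and a nondecreasing
function $\omega:[0,\varepsilon_0]\to[0,\infty)$, with
$\omega(\varepsilon)\to0$ as $\varepsilon\to0$, such that
\[
\act(b)\geq\act(a_{|I})-\omega(\varepsilon)
\]
for every compact interval $I$ and every admissible $b:I\to M$ whose base
curve is within $\varepsilon_0$ of $q$ on $I$ and within $\varepsilon$ of
$q$ at the ends of $I$.
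\end{definition}

For example, suppose that a number $\alpha$ and a continuous function
$W:Q\to\R$ satisfy
\begin{equation}\label{sub}
W(q(t_1))-W(q(t_0))\leq\int_{t_0}^{t_1}(L(a)+\alpha)\,dt
\end{equation}
for all admissible curves. A curve $a:\R\to M$ is \emph{calibrated} if
equality holds on every interval. A calibrated curve with values in a
compact set is a global minimizer. On a closed subriemannian manifold, with
$L=\frac12|v|^2$, so is a unit speed geodesic that lifts to a \emph{line}
in some covering, that is, to a curve all of whose arcs are shortest. This
follows from the continuity of the subriemannian distance.

We give the curves $\R\to K$ the $L^1_{\rm loc}$ topology. A curve is
\emph{uniformly recurrent} if the closure of its time translates is compact
and every orbit of the translation flow is dense in that closure.

In the rest of this subsection, $M=D$ is a vector subbundle of $E$ such
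that $\rho(D)$ is bracket generating. We also assume that $L$ is a
\emph{Tonelli Lagrangian}: on the fibres of $D$ it is superlinear and has
positive definite Hessian. A probability measure $\mu$ on $D$ with finite
first moment is \emph{closed} if $\int\rho(a)(\varphi)\,d\mu(a)=0$ for all
$\varphi\in C^1(Q)$. A \emph{Mather measure} is a closed measure that
minimizes $\int L\,d\mu$. A cohomology class is taken into account by
subtracting a closed section of $E^*$ from $L$. This only shifts the
momenta $P_A$ in the vakonomic equations.

A translation invariant probability measure $\mathbb P$ on admissible
curves has a \emph{marginal} $\mu$, defined by
$\int\phi\,d\mu=\int\!\int_0^1\phi(a(t))\,dt\,d\mathbb P(a)$. We say that a
measure is \emph{normal} if it is the marginal of some $\mathbb P$
concentrated on normal curves. Without constraints, this is invariance
under the Euler--Lagrange flow.

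The next result is standard (compare \cite{AL,SM,CM1,CM2}). We include the
proof in the form that we need.

\begin{proposition}\label{kam}
There are $\alpha\in\R$ and a continuous function $W$ satisfying
(\ref{sub}) such that the set $\K$ of calibrated curves is nonempty and
compact, and its elements take values in one compact subset of $D$. The
minimum of $\int L\,d\mu$ over closed measures is $-\alpha$. The marginal
of any translation invariant probability measure on $\K$ is a Mather
measure.
\end{proposition}

\begin{proof}
Let $-\alpha$ be the infimum of the mean actions of closed admissible
curves. Let $W(q)$ be the infimum of $\int(L+\alpha)\,dt$ over the
admissible curves, of any duration, from a fixed point to $q$. On unit
speed curves $L+\alpha\leq C$. Hence $W$ is finite, satisfies (\ref{sub}),
and is Lipschitz for the Carnot--Carath\'eodory distance. By the
Chow--Rashevskii theorem it is continuous.

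The difference between the two sides of (\ref{sub}) is additive and
nonnegative. By running many times along closed curves of mean action close
to $-\alpha$, we find curves on $[-k,k]$ for which this difference tends to
zero as $k\to\infty$. Tonelli's compactness and semicontinuity theorem
gives a locally integrable limit $a$, defined on $\R$. On every interval
$I$, the integral $\int_I(L(a)+\alpha)\,dt$ is at most the increment of
$W$, hence at most $C\int_I|a|\,dt$. So $L(a)+\alpha\leq C|a|$ almost
everywhere. By superlinearity $a$ is bounded, and thus it is calibrated.

The same bound holds on all of $\K$. A sequence in $\K$ therefore has a
weakly convergent subsequence, whose limit is calibrated and whose actions
converge. Strict convexity makes the convergence strong in $L^2_{\rm loc}$.
So $\K$ is compact.

For every section $\sigma$ of $D$, (\ref{sub}) gives
$\rho(\sigma)W\leq L\circ\sigma+\alpha$ in the sense of distributions, and
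$\rho(\sigma)W$ is bounded. Mollify $W$ in charts and use a partition of
unity. Since $W$ is continuous, the commutators of the mollifiers with a
smooth vector field, applied to $W$, tend to zero uniformly (Friedrichs'
lemma \cite{Fr}). We obtain smooth functions $W_\varepsilon$ with
$|\rho(a)W_\varepsilon|\leq C|a|$ and
$\rho(a)W_\varepsilon\leq L(a)+\alpha+o(1)$. The last estimate is uniform
on compact subsets of $D$, and then on $D$ by superlinearity. Thus
$\int L\,d\mu\geq-\alpha$ for every closed $\mu$. Invariant probability
measures on $\K$ exist by compactness, and their marginals are closed and
give equality.
\end{proof}

\section{Global minimizers that solve the vakonomic equations}
\label{sec:positive}

In the following two theorems, $(L,M)$ is an arbitrary vakonomic system on
a Lie algebroid. No convexity, regularity or controllability is assumed.

\begin{theorem}\label{corankone}
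A uniformly recurrent global minimizer of corank at most one is normal.
\end{theorem}

If $a$ has period $T_0$, the map $\eta\mapsto\eta(\cdot+T_0)$ is a linear
automorphism of its space of abnormal covectors. We call it the
\emph{abnormal monodromy} of $a$.

\begin{theorem}\label{periodic}
Let $a$ be a global minimizer of period $T_0$. If all the eigenvalues of
modulus one of its abnormal monodromy are semisimple, then $a$ has a normal
covector of period $T_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{corankone}]
Suppose that the minimizer $a$ is not normal. Let $\mathcal H$ be the
closure of its translates. The proof has four steps.

\underline{First step}: There is $T>0$ such that, on every interval of
length $T$, every curve of $\mathcal H$ has corank one and is not normal.

The normal covectors of $a_{|[-k,k]}$, evaluated at time $0$, form a
decreasing sequence of affine subspaces with empty intersection. So one of
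them is empty. By Lemma \ref{variation}(iv), $a$ is abnormal on all large
intervals, and therefore on $\R$.

By Lemma \ref{variation}(i), having corank at least $d$ on a given compact
interval is a closed condition. Hence having corank at least $d$ on $\R$ is
closed and translation invariant, and it holds for all the curves of
$\mathcal H$ or for none. It follows that they all have corank exactly one
on $\R$. The closed sets of curves of $\mathcal H$ with corank at least two
on $[-k,k]$ decrease to the empty set, so one of them is empty. Thus every
curve of $\mathcal H$ has corank one on every sufficiently long interval.

Choose such an interval $I$ on which $a$ is not normal. On $I$ the operator
$B$ has rank $n-1$ throughout $\mathcal H$. So a curve of $\mathcal H$
fails to be normal on $I$ exactly when $(B,j)$ has rank $n$, which is an
open condition. Every orbit meets this nonempty open set, so finitely many
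of its translates cover $\mathcal H$. This proves the claim.

\underline{Second step}: We construct a variation on each interval
$I_k=[kT,(k+1)T]$.

Let $\eta\neq0$ be an abnormal covector of $a$. Let $e_k$ be the unit
vector at $q(kT)$ in the direction dual to $\eta(kT)$, and put
\[
m_k=|\eta(kT)|^{-1},\qquad \gamma_k=m_{k+1}/m_k .
\]
By Gronwall's inequality, $\Lambda^{-1}\leq\gamma_k\leq\Lambda$ for some
constant $\Lambda$. On $I_k$, Lemma \ref{variation}(i) gives
$\im B=e_{k+1}^\perp$ and $\langle e_{k+1},Ae_k\rangle=\gamma_k$. By the
first step, $(B,j)$ is onto $e_{k+1}^\perp\times\R$. By the compactness of
$\mathcal H$, it has a right inverse with norm bounded independently of
$k$.

Let $\Pi$ be the orthogonal projection onto $e_{k+1}^\perp$. For $|\zeta|$
and $\delta\geq0$ below a constant independent of $k$, the implicit
function theorem gives $v$ with
\[
\Pi F(\zeta e_k,v)=0,\qquad J(\zeta e_k,v)=-\delta,\qquad
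\|v\|_\infty\leq C(|\zeta|+\delta).
\]
This is an admissible curve on $I_k$ from $\exp(\zeta e_k)$ to a point
$\exp(\zeta'e_{k+1})$, with action $\act(a_{|I_k})-\delta$. Since
$\langle e_{k+1},Bv\rangle=0$, Taylor's formula gives
\begin{equation}\label{block}
|\zeta'-\gamma_k\zeta|\leq C_1(\zeta^2+\delta^2).
\end{equation}

\underline{Third step}: We choose the size of each variation.

Fix $N\geq1$ and consider an index at which $m_k$ is smallest in the range
$0\leq k\leq2N$. It has at least $N$ indices of this range on one side.
Reversing time, and replacing $f$ by $-f$, preserves the hypotheses and the
conclusions of the first two steps. So, after a translation and possibly a
reversal, we may assume that $m_N\leq m_k$ for $0\leq k\leq N$. Define
\[
S_k=m_k+\dots+m_N,\qquad r_k=m_k/S_k\leq1 .
\]
For $k<N$ we have
\begin{equation}\label{riccati}
r_{k+1}-\gamma_kr_k=\frac{m_km_{k+1}}{S_kS_{k+1}}\geq\gamma_kr_k^2
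\geq\Lambda^{-1}r_k^2 .
\end{equation}
Also $S_k\leq(1+\Lambda)S_{k+1}$, so
$\log(S_k/S_{k+1})\leq m_k/S_{k+1}\leq(1+\Lambda)r_k$. Since
$S_0\geq(N+1)S_N$, summation gives
\begin{equation}\label{log}
\sum_{k=0}^{N-1}r_k\geq\frac{\log(N+1)}{1+\Lambda}.
\end{equation}

\underline{Fourth step}: We obtain a contradiction.

Fix a small $\kappa>0$, independent of $N$, with
$2C_1\kappa\leq\Lambda^{-1}$. Start from $\zeta_0=0$ and apply the second
step on $I_0,\dots,I_{N-1}$ in turn, with $\delta=\kappa r_k$ on $I_k$. If
$|\zeta_k|\leq\kappa r_k$, then (\ref{block}) and (\ref{riccati}) give
\[
|\zeta_{k+1}|\leq\kappa\gamma_kr_k+2C_1\kappa^2r_k^2\leq\kappa r_{k+1}.
\]
So the construction continues up to time $NT$. It produces an admissible
curve $b$ whose base curve stays within $C\kappa\leq\varepsilon_0$ of $q$,
and $\act(b)=\act(a_{|[0,NT]})-\kappa\sum_{k<N}r_k$. By Definition
\ref{def:global}, $\kappa\sum_{k<N}r_k\leq\omega(\varepsilon_0)$. For large
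$N$ this contradicts (\ref{log}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
The spaces of abnormal covectors on $[0,kT_0]$ decrease and eventually
become constant. Translation by $T_0$ maps their limit injectively into
itself, hence onto itself. So there is a multiple $T$ of $T_0$ such that
every abnormal covector on $[0,T]$ extends to one on $\R$. It is enough to
find a normal covector of period $T$, because the average of its translates
by multiples of $T_0$ is again a normal covector.

Put $\mathcal V=T_{q(0)}Q$ and work on $[0,T]$. By Lemma
\ref{variation}(i), $A$ preserves $\im B$. The induced map $\bar A$ on
$\mathcal V/\im B$ is the transpose of a negative power of the abnormal
monodromy. By hypothesis, $\mathcal V/\im B$ is the sum of two invariant
subspaces, such that the positive powers of $\bar A$ are bounded on the
first and its negative powers are bounded on the second.

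Given $e=(e_0,\dots,e_{N-1})\in\mathcal V^N$, solve
$\bar x_{k+1}=\bar A\bar x_k+\bar e_k$ forward from zero at $k=0$ in the
first subspace, and backward from zero at $k=N$ in the second. Lift the
solution by a fixed linear section, and use a fixed right inverse of $B$ on
its image. This gives $x_k$ and $v_k$, linear in $e$, with
\begin{equation}\label{green}
x_{k+1}=Ax_k+Bv_k+e_k,\qquad |x_k|+\|v_k\|_\infty\leq C_2N\max_i|e_i| .
\end{equation}

Suppose that there is no normal covector of period $T$. By Lemma
\ref{variation}(iii) there is $(\xi^*,v^*)$ with $A\xi^*+Bv^*=\xi^*$ and
$dJ(\xi^*,v^*)=-1$. For small $\delta>0$ consider
\[
Z_k(e)=\delta(\xi^*,v^*)+(x_k,v_k).
\]
As long as the last term has norm at most $\delta$, we have
$|F(Z_k)-dF(Z_k)|\leq C_3\delta^2$. Fix $\kappa\in(0,1]$ with
$\kappa\|dJ\|\leq1/4$, and put $N=\lfloor\kappa/(C_2C_3\delta)\rfloor$. If
$\max|e_i|\leq C_3\delta^2$, then (\ref{green}) shows that $(x_k,v_k)$ has
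norm at most $\kappa\delta$. Therefore the continuous map
\[
e\longmapsto\big(F(Z_k(e))-dF(Z_k(e))\big)_{0\leq k<N}
\]
sends the ball $\max|e_i|\leq C_3\delta^2$ into itself. By Brouwer's
theorem it has a fixed point.

At a fixed point, $F(Z_k)=\delta\xi^*+x_{k+1}$. So the $N$ trajectories
defined by the $Z_k$ fit together into one admissible curve, whose base
curve is within $C\delta$ of $q$. Each of them has
$J(Z_k)\leq-\delta+\delta/4+C\delta^2\leq-\delta/2$. Definition
\ref{def:global} now gives $N\delta/2\leq\omega(C\delta)$. As $\delta\to0$,
the left side tends to a positive number and the right side tends to zero,
a contradiction.
\end{proof}

\begin{corollary}\label{cor}
Let $D\subset E$ be a vector subbundle with $\rho(D)$ bracket generating,
and let $L$ be a Tonelli Lagrangian on $D$. Suppose that one of the
following holds:
\begin{enumerate}
\item[a)] $\rho(D)$ has codimension at most one at every point;
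\item[b)] $E=TQ$, and every nonconstant admissible curve has corank at most
one.
\end{enumerate}
Then every minimal compact invariant subset of $\K$ consists of normal
curves, and $L$ has a normal Mather measure. In particular, if the Mather
measure is unique, it is normal.
\end{corollary}

\begin{proof}
The curves in a minimal subset of $\K$ are uniformly recurrent global
minimizers. So Theorem \ref{corankone} applies to them (see Remark
\ref{oneconstraint}), except to rest points in case b). If the rest point
$q$ is calibrated, then $L(q,0)+\alpha=0$, while $L(\cdot,0)+\alpha\geq0$
by (\ref{sub}). Hence $q$ is a critical point of $L(\cdot,0)$, and any
constant covector that extends the fibre derivative of $L$ at $(q,0)$
satisfies (\ref{pmp}). Finally, the compact set $\K$ contains a minimal
set, which carries an invariant probability measure. Its marginal is a
Mather measure by Proposition \ref{kam}.
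\end{proof}

\begin{remark}
Chitour, Jean and Tr\'elat \cite{CJT} proved that, in each rank $r\geq2$,
there is a $C^\infty$-open and dense set of distributions all of whose
nonconstant abnormal curves have corank one. Condition b) holds for these
distributions, whatever the Lagrangian.

Theorem \ref{periodic} also applies to a closed subriemannian geodesic all
of whose iterates are shortest in their free homotopy classes, since it
lifts to a line. If its corank is at most one, it is the projection of a
periodic orbit of the normal geodesic flow.
\end{remark}

\section{Strictly abnormal Mather measures}\label{sec:negative}

From now on $E=TQ$ and $M=D$ is a distribution. A \emph{mechanical
Lagrangian} is a function
\[
L(v)=\tfrac12g(v,v)-\beta(v)-V(\tau(v)),
\]
where $g$ is a metric on $D$, $\beta$ is a section of $D^*$ and $V$ is a
function on $Q$.

\begin{theorem}\label{main}
Let $D_0$ be a distribution of rank $r$ on $Q$, with $2\leq r\leq n-2$.
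Then $D_0$ is homotopic to a bracket-generating distribution $D$ with the
following properties.
\begin{enumerate}
\item[(i)] For a nonempty $C^1$-open set of triples $(g,\beta,V)$, the
mechanical Lagrangian has exactly one Mather measure. This measure is
carried by a periodic global minimizer, no arc of which is normal.
\item[(ii)] Suppose that the first Betti number $b$ of $Q$ is positive.
There are disjoint closed curves $\Gamma_1,\dots,\Gamma_b$, tangent to $D$,
and a nonempty $C^1$-open set of metrics $g$ on $D$, such that for every
closed non-exact $1$-form $\beta$ all the Mather measures of
$\frac12g-\beta$ are carried by these curves. Each $\Gamma_k$ lifts to a
line in the universal covering, and no arc of it is a normal geodesic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{nolip}
None of the Mather measures in Theorem \ref{main} is normal. Moreover, for
these Lagrangians and the critical value $\alpha$ of Proposition \ref{kam},
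no Lipschitz function $W$ on $Q$ satisfies (\ref{sub}).
\end{corollary}

We first study a local model, then construct calibrations for it, and then
prove both statements.

\subsection{The local model}

Take coordinates $x\in\R/\Z$, $y\in\R^{r-1}$, $w\in\R^{n-r-2}$ and
$z,s\in\R$. Write
\[
\nu^2=|y|^2+|w|^2,\qquad d^2=\nu^2+z^2+s^2,\qquad\Gamma=\{d=0\}.
\]
A \emph{model distribution} is one spanned, near $\Gamma$, by the fields
$Y_i=\partial/\partial y_i$ and
\begin{equation}\label{model}
X=\pd{}{x}+(\nu^2+s^2+R_1)\pd{}{z}+(z+R_2)\pd{}{s}+R_3\cdot\pd{}{w},
\end{equation}
where $R_1=O(\nu^4+s^4)$, $R_2=O(\nu^2+|z|^3)$ and $R_3=O(\nu^2)$.

The choice $R_1=R_2=0$, $R_3=(y_1^3,y_1^4,\dots)$ is bracket generating.
Indeed, the brackets $\operatorname{ad}_{Y_1}^kX$ with $k\geq3$ span the
$w$-directions, the one with $k=2$ then gives $\partial/\partial z$, and
$[\partial/\partial z,X]=\partial/\partial s$.

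Write admissible velocities as $u_0X+\sum u_iY_i$. Along $\Gamma$ we have
$\partial X/\partial y_i=0$. So for a motion along $\Gamma$, equations
(\ref{pmp}) give $p_{y_1}=\partial L/\partial u_1$ and
$\dot p_{y_1}=\partial L/\partial y_1$. Therefore such a motion can be
normal on an interval only if
\begin{equation}\label{force}
\mathcal E:=\frac{d}{dt}\Big(\pd{L}{u_1}\Big)-\pd{L}{y_1}=0
\end{equation}
on that interval. The abnormal covectors of $\Gamma$ are those with
$p_x=p_y=0$, with $p_s$ and $p_w$ constant, and with $\dot p_z=-u_0p_s$.
Thus $\Gamma$ has corank $n-r$, and its abnormal monodromy is unipotent
with a single nontrivial Jordan block, of size two.

\begin{remark}
The following heuristic, which is not used in the proof, explains the
model. Suppose that a force $\kappa$ acts in the $y_1$-direction. The
equations $\dot z=\nu^2+s^2$, $\dot s=z$ blow up, so a nearby motion that
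lasts a time $T$ has $\nu,s=O(T^{-2})$ and $z=O(T^{-3})$. It gains about
$\kappa/T$ from the force. Bringing $z$ back requires a loop of length
about $(T^{-3})^{1/3}=1/T$. If $\kappa$ is small, the loop costs more than
the gain at every time scale.
\end{remark}

\begin{lemma}\label{psi}
Define $\sigma\geq0$ and $\psi$ by
\[
\sigma^6=z^2+\tfrac18|s|^3+\nu^6,\qquad
\psi=\frac{24\,z}{\sigma^2}+\frac{zs}{\sigma^4},
\]
with $\psi=0$ on $\Gamma$. On $\Gamma$, set also $X\psi=Y_i\psi=0$. On a
small neighbourhood of $\Gamma$ we have
\begin{equation}\label{key}
c\,d\leq X\psi\leq C,\qquad (Y_i\psi)^2\leq C\,X\psi .
\end{equation}
Moreover, $\psi$ is the uniform limit of $C^1$ functions whose derivatives
along $X$ and $Y_i$ are uniformly bounded and converge pointwise to $X\psi$
and $Y_i\psi$.
\end{lemma}

\begin{proof}
We work off $\Gamma$, with $\sigma\leq1$. We have $|z|\leq\sigma^3$,
$|s|\leq2\sigma^2$ and $\nu\leq\sigma$. Put $\psi_0=z\sigma^{-2}$ and
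$\psi_1=zs\sigma^{-4}$. Then
\[
\begin{aligned}
\pd{\psi_0}{z}&=\frac1{\sigma^2}\Big(1-\frac{2z^2}{3\sigma^6}\Big)
\geq\frac1{3\sigma^2},&
z\pd{\psi_0}{s}&=-\frac{z^2s|s|}{8\sigma^8}\geq-\frac{s^2}{8\sigma^2},\\
\pd{\psi_1}{z}&=\frac{s}{\sigma^4}\Big(1-\frac{4z^2}{3\sigma^6}\Big)
\geq-\frac2{\sigma^2},\quad&
z\pd{\psi_1}{s}&=\frac{z^2}{\sigma^4}\Big(1-\frac{|s|^3}{4\sigma^6}\Big)
\geq\frac{z^2}{\sigma^4}-\frac{s^2}{2\sigma^2}.
\end{aligned}
\]
Since $\psi=24\psi_0+\psi_1$ and $8-3-2-\frac12\geq1$, it follows that
\[
(\nu^2+s^2)\pd{\psi}{z}+z\pd{\psi}{s}\ \geq\
G:=\frac{\nu^2+s^2}{\sigma^2}+\frac{z^2}{\sigma^4}.
\]
Direct differentiation also gives
\begin{equation}\label{bounds}
|\psi|\leq C\sigma,\quad\Big|\pd{\psi}{z}\Big|\leq\frac C{\sigma^2},\quad
\Big|\pd{\psi}{s}\Big|\leq\frac C\sigma,\quad
\Big|\pd{\psi}{y}\Big|+\Big|\pd{\psi}{w}\Big|\leq\frac{C\nu}\sigma .
\end{equation}
Hence the terms $R_1,R_2,R_3$ contribute at most $C\sigma G$ to $|X\psi|$.
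So $G/2\leq X\psi\leq C$ for small $\sigma$, and $(Y_i\psi)^2\leq CG$.

It remains to compare $G$ with $d$. Each of the three terms of $\sigma^6$
is at most $\sigma^4G$, so $\sigma^2\leq3G$. Then $|z|+|s|\leq9G$ and
$\nu^2\leq\sigma^2G\leq3G^2$. Thus $d\leq CG$, which proves (\ref{key}).

For the last statement, replace $\sigma^6$ by $\sigma^6+\varepsilon$ in the
definition of $\psi$. The bounds (\ref{bounds}) hold with the new $\sigma$,
so the derivatives along $X$ and $Y_i$ are uniformly bounded. They vanish
on $\Gamma$ and converge off $\Gamma$.
\end{proof}

The essential point in (\ref{key}) is that the lower bound is linear in
$d$. It can therefore absorb any small transverse force.

\subsection{Calibrations}

Fix a small $\varrho>0$, so that Lemma \ref{psi} holds on
$U=\{d\leq2\varrho\}$. Let $\chi$ be a cut-off function equal to $1$ on
$U'=\{d\leq\varrho\}$ and supported in the interior of $U$. On $D_{|U}$
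consider
\begin{equation}\label{gzero}
g_0=(1+d^2)^2\Big(u_0^2+\sum u_i^2\Big),\qquad\beta_0=dx=u_0 .
\end{equation}
We orient $\Gamma$ by $X$. The differential of a function is always
restricted to $D$.

\begin{lemma}\label{calibration}
There is a $C^1$-neighbourhood of $(g_0,\beta_0)$ with the following
property. If $(g,\beta)$ belongs to it and $\oint_\Gamma\beta$ equals the
$g$-length of $\Gamma$, then there is a continuous function $h$, supported
in the interior of $U$, such that $\theta=\beta+dh$ satisfies
\[
|\theta|_g\leq1-c\,d\ \text{ on }U,\qquad
\theta=g(X,\cdot)/|X|_g\ \text{ on }\Gamma .
\]
The integral of $dh$ vanishes for every closed measure, and along an
admissible curve it equals the increment of $h$.
\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity that tends uniformly to zero as $(g,\beta)$
tends to $(g_0,\beta_0)$ in $C^1$. On $\Gamma$ consider the functions of
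$x$
\[
b_0=|X|_g-\beta(X),\qquad b_i=g(X,Y_i)/|X|_g-\beta(Y_i).
\]
They are $o(1)$ in $C^1$, and $b_0$ has mean zero. Put
\[
\phi=\int_0^xb_0+\sum_{i\geq1}b_i(x)y_i,\qquad\theta_1=\beta+d(\chi\phi).
\]
Then $\theta_1=g(X,\cdot)/|X|_g$ on $\Gamma$, and $\theta_1-\beta_0=o(1)$
on $U$. On $U'$ we have $X\phi=b_0(x)+\sum b_i'(x)y_i$ and
$Y_i\phi=b_i(x)$. So the derivatives of $\theta_1-\beta_0$ in the variables
$(y,w,z,s)$ are also $o(1)$ there.

Let $\theta^0X+\sum\theta^iY_i$ be the vector $g$-dual to $\theta_1$. On
$\Gamma$ we have $|\theta_1|_g=1$ and $\theta^i=0$ for $i\geq1$. Comparing
with $(g_0,\beta_0)$ along the segments $x=\text{const}$, we obtain on $U'$
\[
|\theta_1|_g^2\leq1+o(1)\,d,\qquad\theta^0\geq\tfrac12,\qquad
|\theta^i|\leq o(1)\,d\quad(i\geq1).
\]
By (\ref{key}), $d\leq C\,X\psi$, $|Y_i\psi|\leq C$ and
$|d\psi|_g^2\leq C\,X\psi$. Hence, for $0<\varepsilon\leq1$, on $U'$,
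\[
\begin{aligned}
|\theta_1-\varepsilon\,d\psi|_g^2
&=|\theta_1|_g^2-2\varepsilon\Big(\theta^0X\psi+\sum\theta^iY_i\psi\Big)
+\varepsilon^2|d\psi|_g^2\\
&\leq1-\big(\varepsilon-C\varepsilon^2-o(1)\big)X\psi .
\end{aligned}
\]
On $U\setminus U'$ we have
\[
|\theta_1-\varepsilon\,d(\chi\psi)|_g\leq(1+\varrho^2)^{-1}+C\varepsilon+o(1).
\]
Choose first $\varepsilon$ small and then the neighbourhood small. The
function $h=\chi(\phi-\varepsilon\psi)$ then satisfies the required
inequality, by (\ref{key}). The last assertion follows from the
approximation in Lemma \ref{psi} and dominated convergence.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We proceed in four steps.

\underline{First step}: We construct the distribution.

If $b>0$, choose disjoint embedded loops $\Gamma_1,\dots,\Gamma_b$ whose
classes form a basis of $H_1(Q;\R)$. By doubling the classes we may assume
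that $D_0$ and $TQ/D_0$ are orientable along them. If $b=0$, take one
contractible loop $\Gamma_1$.

A nowhere zero section of $D_0$ along $\Gamma_k$ is homotopic, through
nowhere zero sections of $TQ$, to the tangent field of $\Gamma_k$, since
$n\geq3$. So after a homotopy $D_0$ is tangent to $\Gamma_k$. The bundles
$D_0/T\Gamma_k$ and $TQ/D_0$ are trivial over $\Gamma_k$. Hence there are
tubular coordinates $(x,y,w,z,s)$ in which $D_0$ is spanned, along
$\Gamma_k$, by $\partial/\partial x$ and the $\partial/\partial y_i$. After
a further homotopy, $D_0$ equals the bracket-generating model (\ref{model})
on a tube around each $\Gamma_k$.

Bracket-generating distributions of rank $r\geq2$ are $C^\infty$-dense
(compare \cite{Lo}). To see this, use a local frame of the form
$X_i=\partial_i+\sum_{l>r}a_i^l\partial_l$. The bracket
$\operatorname{ad}_{X_2}^kX_1$ equals
$\sum_{l>r}(\partial_2^ka_1^l+\cdots)\partial_l$, where the dots do not
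involve the derivatives $\partial_2^{k'}a_1$ with $k'\geq k$. So the
$N$-jets for which these brackets, with $1\leq k\leq N$, do not span the
last $n-r$ directions have codimension $N-(n-r)+1$. This exceeds $n$ for
large $N$, and Thom's transversality theorem applies.

Take a bracket-generating $D'$ that is $C^\infty$-close to $D_0$. Let $D$
equal $D_0$ on smaller tubes and $D'$ outside the original tubes, and
interpolate in the collars. There $D$ is close to the model, so it is
bracket generating as well.

\underline{Second step}: We choose a reference metric.

Let $U_k$ be disjoint tubes around the $\Gamma_k$ as in Lemma
\ref{calibration}. Choose $1$-forms $\omega_k$ with
$\omega_k=\delta_{kl}\,dx$ on $U_l$. If $b>0$, we may take them closed, and
then they form a basis of $H^1(Q;\R)$. Extend the metrics (\ref{gzero})
from the tubes to a metric $g_0$ on $D$, so large away from the tubes that
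\begin{equation}\label{outside}
\sum_k|\omega_k|_{g_0}<1\quad\text{outside }\bigcup_k\Gamma_k .
\end{equation}
Let $g_\kappa=(1+\kappa\chi y_1)^2g_0$ on each $U_k$, and $g_\kappa=g_0$
elsewhere. Fix $\kappa\neq0$ so small that $(g_\kappa,dx)$ lies in the
interior of the neighbourhood of Lemma \ref{calibration} for each tube.
Each $\Gamma_k$ has $g_\kappa$-length $1$. For the Lagrangian
$\frac12g_\kappa-\omega_1$, or $\frac12g_\kappa$, a motion along $\Gamma_k$
has $\mathcal E=-\kappa u_0^2\neq0$ in (\ref{force}).

\underline{Third step}: We prove (i).

Let $(g,\beta,V)$ be $C^1$-close to $(g_\kappa,\omega_1,0)$. There is a
unique $\alpha$ close to $1/2$ such that the length of $\Gamma_1$ for the
metric $\hat g=2(\alpha-V)g$ equals $\oint_{\Gamma_1}\beta$. It depends
continuously on the data. Apply Lemma \ref{calibration} to $(\hat g,\beta)$
on $U_1$, and put $\theta=\beta+dh$ on $Q$. Together with (\ref{outside}),
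this gives $|\theta|_{\hat g}<1$ outside $\Gamma_1$. Now
\[
L(v)+\alpha-dh(v)=\tfrac12\Big(|v|_g-\sqrt{2(\alpha-V)}\Big)^2
+\big(|v|_{\hat g}-\theta(v)\big).
\]
The right side is nonnegative. It vanishes exactly when $v$ is tangent to
$\Gamma_1$, is positively oriented, and has $|v|_g^2=2(\alpha-V)$. These
vectors form a periodic admissible curve $a$, which is calibrated by $h$
and is therefore a global minimizer. By integration, every closed measure
has $\int L\,d\mu\geq-\alpha$, with equality exactly when it is carried by
the image of $a$. There is only one such closed measure, the time average
along $a$.

The speed of $a$ depends continuously on $(g,\beta,V)$ in the $C^1$
topology. So the function $\mathcal E$ along $a$ is uniformly close to
$-\kappa$, and it never vanishes. By (\ref{force}), no arc of $a$ is
normal.

\underline{Fourth step}: We prove (ii).

Let $g$ be $C^1$-close to $g_\kappa$, and let $\ell_k$ be the length of
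$\Gamma_k$, which is close to $1$. Lemma \ref{calibration}, applied to
$(g,\ell_k\omega_k)$ on $U_k$, gives functions $h_k$. Exact forms do not
change the Mather measures, so we may assume that
\[
\beta=\lambda\sum_kt_k\ell_k\omega_k,\qquad\lambda>0,\qquad\max_k|t_k|=1 .
\]
Put $\theta=\sum_kt_k(\ell_k\omega_k+dh_k)$. On $U_k$ only the $k$-th term
is nonzero, so $|\theta|_g\leq|t_k|(1-c\,d)$ there. Outside the tubes
$|\theta|_g<1$ by (\ref{outside}), provided that $g$ is in a neighbourhood
of $g_\kappa$ that does not depend on $\beta$. For every closed measure,
\[
\int\Big(\tfrac12|v|_g^2-\beta(v)+\tfrac12\lambda^2\Big)d\mu
=\int\Big(\tfrac12(|v|_g-\lambda)^2+\lambda\big(|v|_g-\theta(v)\big)\Big)d\mu
\geq0 .
\]
Equality holds exactly when $\mu$ is carried by the vectors
$t_k\lambda X/|X|_g$ along those $\Gamma_k$ with $|t_k|=1$. Such closed
measures exist, so they are the Mather measures.

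Take $t_k=1$ and the other coefficients zero. Then $\theta$ has norm at
most one, it is exact on the universal covering, and its integral along any
positively oriented arc of $\Gamma_k$ is the length of that arc. So
$\Gamma_k$ lifts to a line. Finally, $\beta$ is a constant multiple of
$u_0$ on each tube and does not contribute to $\mathcal E$. At constant
speed $\lambda$, in either direction, $\mathcal E/\lambda^2$ depends only
on $g$ and $x$ and is close to $-\kappa$. So no arc of $\Gamma_k$ is
normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nolip}]
If $\mu$ is the marginal of $\mathbb P$, then $\mathbb P$-almost every
curve takes values in the support of $\mu$ at almost all times. So it runs
along one of the $\Gamma_k$ with the velocity found above, and it is not
normal.

Let $a$ be a periodic curve carrying a Mather measure. The integral of
$L+\alpha$ over a period is zero, so $a$ is calibrated by any $W$ that
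satisfies (\ref{sub}). If $W$ were Lipschitz, we would have
$J(0,v)\geq-C|F(0,v)|$ on any arc of $a$. Then $j$ would vanish on
$\ker B$, and the arc would be normal by Lemma \ref{variation}(ii).
\end{proof}

\subsection{Examples}

In both examples $x\in\R/\Z$, and the other coordinates are in $\R/2\pi\Z$.

\begin{example}
On the four-dimensional torus, let $D$ be spanned by
\[
Y=\pd{}{y},\qquad
X=\pd{}{x}+(4-2\cos y-2\cos s)\pd{}{z}+\sin z\,\pd{}{s}.
\]
The brackets $[Y,X]$ and $[Y,[Y,X]]$ generate $\partial/\partial z$. The
first two brackets of this field with $X$ then generate
$\partial/\partial s$. So $D$ is bracket generating, and it has the form
(\ref{model}) near $\Gamma=\{y=z=s=0\}$.

The last three steps of the proof apply with $\Gamma_1=\Gamma$ and
$\omega_1=dx$. They give (i), and they give (ii) for the nonzero multiples
of $dx$. The open sets obtained contain real analytic Lagrangians. Here
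$\Gamma$ has corank two, and its abnormal monodromy is a single Jordan
block. Thus the hypothesis on the corank in Theorem \ref{corankone} cannot
be relaxed to corank two, and the semisimplicity in Theorem \ref{periodic}
cannot be dropped.
\end{example}

\begin{example}
On the five-dimensional torus, let $D$ be spanned by
$\partial/\partial y_1$, $\partial/\partial y_2$ and
\[
X=\pd{}{x}+(6-2\cos y_1-2\cos y_2-2\cos s)\pd{}{z}
+(\sin z+2-2\cos y_2)\pd{}{s}.
\]
The first two brackets of $X$ with $\partial/\partial y_1$ span
$\partial/\partial z$. The first two with $\partial/\partial y_2$ span
$\partial/\partial z+\partial/\partial s$. So $D$ has corank two and step
three. It has the form (\ref{model}) near $\{y=z=s=0\}$, and the
conclusions of the previous example hold. Step three is the smallest
possible in the subriemannian case, since in step two the Goh condition
forces every minimizing geodesic to be normal \cite[Chapter 12]{ABB}.
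\end{example}

\section{Conclusions and future work}

We have determined when abnormal solutions can take over the long-time
variational theory of a vakonomic system.

\begin{itemize}
\item With two or more constraints, the minimizing measures may contain no
solution of the vakonomic equations. This already happens in dimension
four, and it happens in step three. It persists under all $C^1$-small
changes of a mechanical Lagrangian.

\item With one constraint, uniformly recurrent global minimizers are always
normal. For a Tonelli Lagrangian and a bracket-generating distribution that
has corank one, or is generic, some Mather measure is normal.

\item A periodic global minimizer can fail to solve the equations only
through a Jordan block of its abnormal monodromy on the unit circle.
\end{itemize}

Two questions about a single constraint are not settled here. Corollary
\ref{cor} covers the Mather measures carried by minimal sets, and we do not
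know whether all the others are normal. Also, apart from the periodic case,
we have not shown that the multipliers can be chosen bounded in time. A
positive answer would give a compact invariant set for the vakonomic flow
itself.

\end{document}
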